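# Area-minimizing cones over minimal products: singular links and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that the cone over the minimal product of sufficiently many copies of given smooth minimal submanifolds of spheres is area-minimizing. We extend this theorem to singular links. We determine, up to an additive error less than 3, the dimension from which the cone is minimizing (once that dimension is at least 10), both for products of hypersurfaces and for the product of an arbitrary link with a sphere. We decide exactly when the minimal product of links of minimizing cones spans a minimizing cone, if one cone is arbitrary and the others are hypercones or Lawlor cones. Finally, we lower the Tang–Zhang bound 37 for isoparametric products to its optimal value 23.

## 1. Introduction

Fix the coefficient group $\mathbb Z$ or $\mathbb Z_2$. A *chain* is a compactly supported integral current, or integral current mod 2, and $\mathbf M$ denotes mass. A *link* is a nonzero cycle $L$ of dimension $k\ge1$ in a unit sphere $S^N$. Closed embedded submanifolds, including $S^d\subset S^d$, are links of multiplicity one; over $\mathbb Z$ they are taken oriented. The cone $C(L)$ is *area-minimizing* if $\mathbf M(T)\ge \mathbf M(L)/(k+1)$ for every chain $T$ in $\mathbb R^{N+1}$ with $\partial T=L$.

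A link is a *hypersurface* if $L=\partial[\![E]\!]$ for a set $E\subset S^N$ of finite perimeter. No regularity is assumed. Closed embedded minimal hypersurfaces are connected, so they are of this form.

The *minimal product* $L_0\dot\times\cdots\dot\times L_n$ of links $L_i^{k_i}\subset S^{N_i}$ is the link $\lambda_0L_0\times\dots\times\lambda_nL_n$, where
$$K=\sum k_i,\qquad \lambda_i=\sqrt{k_i/K}.$$
This product is associative.

### Previous results

The best results known to me are the following.

* Zhang [Z1, Theorem 1.1] proved that, given finitely many smooth closed embedded minimal submanifolds of spheres, the cone over any minimal product of sufficiently many copies of them is area-minimizing. For such a submanifold $L$, so is $C(L\dot\times S^d)$ for large $d$ [Z1, Theorem 1.3].
* Tang and Zhang [TZ] proved that cones of dimension at least 37 over minimal products of minimal isoparametric hypersurfaces and focal submanifolds are area-minimizing. The same bound is obtained in [Z1].
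* Question $(\star)$ of [Z1], also raised in [Z0], asks whether the minimal product of links of minimizing cones spans a minimizing cone. Lawlor [L1] settled this for spheres. There are positive results for special families [OS, TZ, JCX], and for cones satisfying Lawlor's criterion under further curvature hypotheses [Z1, §4.3].

The later papers [Z2, Z3] study calibrations of these cones. The papers [Cu, Z4] refine Lawlor's criterion for smooth hypersurfaces and construct new regular hypercones. These criteria require a smooth link. Minimizing cones with singular links are known in particular families, for example [KL], and [Z0] asks for a method that applies to non-smooth links.

### New results

A cycle $Y$ is *locally area-minimizing* in a manifold if every point has a neighbourhood $V$ such that $\mathbf M(Y\llcorner V)\le \mathbf M(Y\llcorner V+Z)$ for all cycles $Z$ compactly supported in $V$. Call a link $L$ **locally minimizing** if either $L$ is locally area-minimizing in $S^N$, or $C(L)$ is locally area-minimizing in $\mathbb R^{N+1}\setminus\{0\}$.

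**Theorem A (singular links).** *Let each of $L_1,\dots,L_m$ be a closed embedded minimal submanifold of a sphere, or a locally minimizing hypersurface. Let $L_0$ be any locally minimizing link, with arbitrary codimension, multiplicities and singularities. Then every minimal product of sufficiently many copies of $L_1,\dots,L_m$, with or without one copy of $L_0$, spans an area-minimizing cone.*

In §2 we attach to each link two numbers $\sigma(L),\sigma^\sharp(L)\in[0,\infty]$. They are defined in terms of $L$ alone, and they control the threshold.

**Theorem B (the threshold).** *Let $L=L_0\dot\times\cdots\dot\times L_n$ be a minimal product of arbitrary links, of dimension $K$.*

1. *If $C(L)$ is area-minimizing, then $\sigma(L_i)\le K+2+1/K$ for all $i$.*
2. *If $K\ge10$, $\sigma(L_0)\le K$, and $\sigma^\sharp(L_i)\le K$ for $i\ge1$, then $C(L)$ is area-minimizing. The hypothesis $\sigma(L_0)\le K$ may be replaced by the hypothesis that $C(L_0)$ is area-minimizing.*
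3. *Always $\sigma\le\sigma^\sharp$. Equality holds for hypersurfaces, and both numbers vanish for $S^d\subset S^d$.*
4. *Every locally minimizing link has $\sigma<\infty$. A closed embedded minimal submanifold of dimension $k$ has*
$$\sigma^\sharp\le\max\{\,8+16\alpha^2/k,\ 16/(k\rho^2)\,\}.$$
*Here $\rho$ is its normal injectivity radius, and $\alpha$ is the maximal Hilbert–Schmidt norm of its shape operators $A_\nu$, $|\nu|=1$.*

Consider $C(L\dot\times S^d)$ for an arbitrary link $L$, or $C(L^{\dot\times n})$ for a hypersurface $L$, and suppose the product has dimension $K\ge10$. By Theorem B, the cone is **minimizing if $K\ge\sigma(L)$ and not minimizing if $K\le\sigma(L)-3$**. This is new for smooth links as well. Part 2 also shows that $S^d$ in Zhang's second theorem can be replaced by the link of any minimizing cone of large enough dimension.

We also obtain a necessary and sufficient condition for a link to be usable as a factor.

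**Corollary.** *For a link $L$ the following are equivalent:*

* *(a) $\sigma(L)<\infty$;*
* *(b) $C(L\dot\times S^d)$ is area-minimizing for all large $d$;*
* *(c) some minimal product having $L$ as a factor, possibly $L$ alone, is locally minimizing.*

*For a hypersurface they are also equivalent to: (d) $C(L^{\dot\times n})$ is area-minimizing for all large $n$.*

**Theorem C (Question $(\star)$).** *Let $n\ge1$ and let $C(L_0)$ be any area-minimizing cone. For $1\le i\le n$, let $C(L_i)$ be an area-minimizing cone over a hypersurface, or a Lawlor cone (see §2). Then $C(L_0\dot\times\cdots\dot\times L_n)$ is area-minimizing if and only if $K\ge7$, or $K=6$ and all $k_i\ge2$.*

For example, let $V$ be any complex algebraic cone of pure real dimension $k+1$, and let $d\ge1$. Then $\{(z,x)\in V\times\mathbb R^{d+1}: d|z|^2=k|x|^2\}$ is area-minimizing over $\mathbb Z$ whenever $k+d\ge7$.

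**Theorem D (the optimal isoparametric bound).** *Every cone of dimension at least $23$ over a minimal product of minimal isoparametric hypersurfaces and positive-dimensional focal submanifolds is area-minimizing. This fails in dimension $22$.*

Theorems A and C allow only one completely arbitrary factor. Allowing two would imply, by taking tangent cones, that the Cartesian product of any two minimizing cones is minimizing. I do not prove that, nor that $\sigma=\sigma^\sharp$ in higher codimension.

**Sources of the method.** Retractions and slicing are used in the spirit of Lawlor [L1, L2]. Minimizers in metric cones were studied by Morgan [Mo]. Lemma 3.1 is a nonlinear analogue of the IMS localization formula [CFKS, §3.1]. The duality in §4 follows Federer [F2]. Using powers of a volume function, as in §§6 and 8, goes back to Lawson [Ln].

## 2. The two invariants

We use the following standard facts; see [F1, §§4.1–4.3], and [DH] for general coefficients. An *integrand* is a nonnegative Borel function $\Psi$ of multivectors with $\Psi(t\zeta)=|t|\Psi(\zeta)$.

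* If $f$ is continuous, and $C^1$ where positive, then for a.e. $t>0$ the restriction $T\llcorner\{f>t\}$ is a chain. The slice $\langle T,f,t\rangle=(\partial T)\llcorner\{f>t\}-\partial(T\llcorner\{f>t\})$ is supported in $\{f=t\}$.
* Let $P$ be a $C^1$ map from a neighbourhood of $\operatorname{spt}T$ to a Riemannian manifold $\Sigma$ of dimension less than $\dim T$. For a.e. $y\in\Sigma$ the slice $T_y$ is a chain with $\partial T_y=\pm(\partial T)_y$, and the *coarea formula* holds:
$$\int_\Sigma\int\Psi(\vec T_y)\,d\|T_y\|\,dy=\int\Psi(\vec T\llcorner P^*\mathrm{vol})\,d\|T\|.$$
Slices are computed in charts of $\Sigma$, and signs will play no role.
* For Lipschitz $F$, the $\Psi$-integral of $F_\#T$ is at most $\int\Psi(F_*\vec T)\,d\|T\|$.

All norms of multivectors and forms are Euclidean. We often use
$$1+\sum x_i\le\prod(1+x_i)\qquad(x_i\ge0).\tag{2.1}$$

### Fillings

A *filling* of $L^k\subset S^N$ is a $(k+1)$-chain $R$ in $S^N\times[0,\infty)\ni(\omega,s)$ such that $\partial R-L\times\{1\}$ is supported in $\{s=0\}$. Write $\vec R=\partial_s\wedge\xi+\eta$ with $\xi,\eta$ tangent to the first factor, and put
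$$\mathbf A_\kappa(R)=\int\sqrt{|\xi|^2+\kappa^2s^2|\eta|^2}\;d\|R\|.$$
Define
$$\kappa(L)=\inf\{\kappa>0:\mathbf A_\kappa(R)\ge\mathbf M(L)\text{ for all fillings }R\},\qquad \sigma(L)=\kappa(L)^2/k.$$
Under the substitution $s=\varrho^{k+1}$, $\mathbf A_\kappa$ is a multiple of area in the cone metric $d\varrho^2+(\frac{\kappa}{k+1})^2\varrho^2g_{S^N}$. So $\kappa(L)$ measures how wide the ambient cone must be for $C(L)$ to minimize.

Let $\kappa>0$ and $\kappa\ge\kappa(L)$. The defining inequality holds for $\kappa$, by continuity and monotonicity in $\kappa$. An affine change of $s$ then gives
$$\mathbf A_\kappa(R)\ge(s_1-s_0)\mathbf M(L)\tag{2.2}$$
whenever $0\le s_0<s_1$, $R$ lies in $\{s\ge s_0\}$, and $\partial R-L\times\{s_1\}$ lies in $\{s=s_0\}$.

### Pairs

A *pair* $(p,h)$ for $L$ consists of:

* an open set $U\subset S^N$ in which $L$ is an embedded $C^1$ submanifold $\Sigma=U\cap\operatorname{spt}L$ of multiplicity one;
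* a $C^1$ submersion $p:U\to\Sigma$ with $p|_\Sigma=\mathrm{id}$;
* a continuous function $h\ge0$ on $S^N$ that is $C^1$ on $U$ and zero outside $U$.

On $U$ put
$$a=h\,|p^*\mathrm{vol}_\Sigma|,\qquad b=|dh\wedge p^*\mathrm{vol}_\Sigma|.$$
We require $a\le1$, which forces $h\le1$ on $\Sigma$. The pair is a *$\kappa$-pair* if $a^2+b^2/\kappa^2\le1$. Define
$$\kappa^\sharp(L)=\inf\Big\{\kappa>0:\ \sup_{\kappa\text{-pairs}}\int_\Sigma h=\mathbf M(L)\Big\},\qquad\sigma^\sharp(L)=\kappa^\sharp(L)^2/k.$$
If $\kappa'>\kappa$, multiplying $h$ by $\kappa/\kappa'$ turns a $\kappa'$-pair into a $\kappa$-pair. Hence the supremum equals $\mathbf M(L)$ for every positive $\kappa\ge\kappa^\sharp(L)$. For $S^d\subset S^d$ the pair $(\mathrm{id},1)$ gives $\kappa^\sharp=0$.

**Lemma 2.1.** $\kappa(L)\le\kappa^\sharp(L)$.

*Proof.* Let $R$ be a filling, $(p,h)$ a $\kappa$-pair, and $f=s\,h(\omega)$. For a.e. $\varepsilon>0$, slice $R\llcorner\{f>\varepsilon\}$ by $p$. For a.e. $y$ with $h(y)>\varepsilon$, the function $f$ pushes the slice at $y$ forward to $\pm[\![\varepsilon,h(y)]\!]$. By the coarea formula and Cauchy–Schwarz,
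$$\int_\Sigma(h-\varepsilon)_+\le\int_{\{f>\varepsilon\}}|\langle\vec R,p^*\mathrm{vol}\wedge df\rangle|\,d\|R\|\le\int_{\{f>\varepsilon\}}(a|\xi|+sb|\eta|)\,d\|R\|\le\mathbf A_\kappa(R).$$
Let $\varepsilon\to0$ and take the supremum over pairs. ∎

Now let $L$ be smooth. Let $U$ be a tube on which the normal exponential map is a diffeomorphism, $p$ the normal projection, and $\theta$ the distance to $L$. At $\cos\theta\,y+\sin\theta\,\nu$, the restriction of $dp$ to the orthogonal complement of the fibre is $(\cos\theta-\sin\theta\,A_\nu)^{-1}$. So for $h=h(\theta)$,
$$a=h/J,\qquad b=|h'|/J,\qquad J=\det(\cos\theta-\sin\theta\,A_\nu).\tag{2.3}$$

We call $C(L)$ a *Lawlor cone* if $L=S^N$, or if $L$ is smooth and satisfies Lawlor's criterion in its uniform form ([L1]; see [Z1, §§2, 5.1] and [Cu, §3]). This means that the open tube of some radius $\theta_0<\pi/2$ is embedded, and that there is a $C^1$ function $\phi\ge0$ on $[0,\tan\theta_0]$ with $\phi(0)=1$, $\phi(\tan\theta_0)=0$ and
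$$\Big(\phi-\frac{t\phi'}{k+1}\Big)^2+\Big(\frac{\phi'}{k+1}\Big)^2\le\det(I-tA_\nu)^2\quad\text{for all unit normals }\nu.$$
For $h=\cos^{k+1}\theta\cdot\phi(\tan\theta)$ this reads $h^2+h'^2/(k+1)^2\le J^2$. Thus
$$\kappa^\sharp(L)\le k+1\quad\text{for every Lawlor cone.}\tag{2.4}$$

**Lemma 2.2.** *A closed embedded minimal submanifold has $\kappa^\sharp\le4/\theta_0$, where $\theta_0=\min\{\rho,(\alpha^2+k/2)^{-1/2}\}$.*

*Proof.* Let $\theta<\theta_0$ and $J_0=1-\theta^2/\theta_0^2$. We claim that $J\ge J_0$. If $k=1$, then $J=\cos\theta$ and this is clear.

If $k\ge2$, then $(1+\alpha^2)\theta^2<1$, so $t=\tan\theta$ satisfies $\alpha t<1$. The eigenvalues $x_j$ of $tA_\nu$ have sum zero, so
$$\prod(1-x_j)=\prod(1-x_j)e^{x_j}\ge\prod(1-x_j^2)\ge1-\alpha^2t^2.$$
Therefore
$$J\ge\cos^{k-2}\theta\,\big(1-(1+\alpha^2)\sin^2\theta\big)\ge1-(\alpha^2+k/2)\theta^2\ge J_0.$$

Take $h=J_0^2$ and $\kappa=4/\theta_0$. By (2.3), $a^2+b^2/\kappa^2\le J_0^2+\theta^2/\theta_0^2\le1$. Also $h=1$ on $L$. ∎

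## 3. From local to global minimality

**Lemma 3.1.** *Let $Y$ be a locally area-minimizing cycle in a Riemannian manifold $X$, not necessarily of compact support. Let $\psi_j\in C_c^\infty(X)$ be a locally finite family with $\sum\psi_j^2=1$, each supported in a neighbourhood $V_j$ in which $Y$ minimizes. Let $f>0$ be smooth, $\Gamma(x)=(x,f(x))$, and $O\subset X$ open. If $R$ is a chain in $X\times[0,\infty)$ with $\partial R=\Gamma_\#Y$ in $O\times(0,\infty)$, and $\vec R=\partial_s\wedge\xi+\eta$, then*
$$\sum_{\operatorname{spt}\psi_j\subset O}\int\psi_j^2f\,d\|Y\|\le\int\Big(|\xi|^2+4s^2|\eta|^2\sum_j|\nabla\psi_j|^2\Big)^{1/2}d\|R\|.$$

*Proof.* Let $\pi$ be the projection to $X$ and put $F_j=s\psi_j^2$. If $\operatorname{spt}\psi_j\subset O$, then for a.e. $t>0$,
$$\pi_\#\langle R,F_j,t\rangle=Y\llcorner\{\psi_j^2f>t\}-\partial\pi_\#(R\llcorner\{F_j>t\}).$$
The last term is a cycle compactly supported in $V_j$. Minimality in $V_j$ gives
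$$\|Y\|\{\psi_j^2f>t\}\le\mathbf M(\pi_\#\langle R,F_j,t\rangle).$$
We have $\pi_*(\vec R\llcorner dF_j)=\psi_j(\psi_j\xi+2s\,\eta\llcorner d\psi_j)$. Integrating in $t$ therefore yields
$$\int\psi_j^2f\,d\|Y\|\le\int|\psi_j|\,\big|\psi_j\xi+2s\,\eta\llcorner d\psi_j\big|\,d\|R\|.$$
Sum over $j$. By Cauchy–Schwarz, the square of the summed integrand is at most
$$\sum_j\big|\psi_j\xi+2s\,\eta\llcorner d\psi_j\big|^2=|\xi|^2+4s^2\sum_j|\eta\llcorner d\psi_j|^2,$$
where now all $j$ are included. The cross terms cancel because $\sum\psi_j\,d\psi_j=0$. Finally, $|\eta\llcorner d\psi_j|\le|\eta||\nabla\psi_j|$. ∎

**Proposition 3.2.** *Every locally minimizing link has $\kappa(L)<\infty$.*

*Proof.* Suppose first that $L$ is locally area-minimizing in $S^N$. Apply Lemma 3.1 with $X=O=S^N$, $f=1$ and a finite family $\psi_j$. This gives $\kappa(L)^2\le4\max\sum|\nabla\psi_j|^2$.

Suppose instead that $Y=C(L)$ is locally area-minimizing in $X=\mathbb R^{N+1}\setminus\{0\}$. Choose finitely many bump functions with no common zero on $\{1\le|x|\le2\}$, each supported in a minimizing neighbourhood inside $\{1/2<|x|<4\}$. Take all their dyadic dilates, and divide by the square root of the sum of their squares. The resulting $\psi_j$ satisfy $4\sum|\nabla\psi_j|^2\le\Lambda^2/|x|^2$ for some constant $\Lambda$. On the support of each, $|x|$ varies by a factor less than 8.

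Let $R$ be a filling of $L$, let $m=k+1$, and let $\varrho>64$. Put $\Xi(r,\omega,s)=(r\omega,r^{-m}s)$. Apply Lemma 3.1 to $-\Xi_\#([\![1,\varrho]\!]\times R)$, with $f=|x|^{-m}$ and $O=\{1<|x|<\varrho\}$. The left side is at least $\mathbf M(L)\log(\varrho/64)$. For the right side, compute
$$\Xi_*\big(\partial_r\wedge(\partial_s\wedge\xi+\eta)\big)=-r^{-1}\partial_s\wedge(\partial_r\wedge\xi+ms\,\eta)+r^m\partial_r\wedge\eta.$$
This multivector sits at height $r^{-m}s$, so the integrand on it is at most
$$r^{-1}\big(|\xi|^2+(m^2+\Lambda^2)s^2|\eta|^2\big)^{1/2}.$$
Hence $\mathbf M(L)\log(\varrho/64)\le\mathbf A_\kappa(R)\log\varrho$ with $\kappa^2=m^2+\Lambda^2$. Let $\varrho\to\infty$. ∎

## 4. Hypersurfaces

The next result is a converse to Lawlor's method in codimension one, valid in the presence of singularities.

**Proposition 4.1.** *If $L=\partial[\![E]\!]$ is a hypersurface, then $\kappa^\sharp(L)=\kappa(L)$.*

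*Proof.* By Lemma 2.1 we may assume $\kappa(L)<\infty$. Fix $\kappa>\kappa(L)$ and $\varepsilon>0$. We construct a $\kappa$-pair with $\int h\ge\mathbf M(L)-5\varepsilon$.

*Step 1: regularity.* For a set $F$ of finite perimeter, the chain $([\![E]\!]-[\![F]\!])\times\{1\}$ together with the cylinder $\partial[\![F]\!]\times[0,1]$ is a filling. Hence
$$\operatorname{Per}(E)\le\operatorname{Per}(F)+\kappa|E\triangle F|.$$
In stereographic charts, $E$ is therefore an almost minimizer of perimeter. By the regularity theorem for such sets ([Ta]; see also [Ma, Part III]), $S=\operatorname{spt}L$ is a $C^1$ hypersurface $\Sigma^*$ outside a closed $\mathcal H^k$-null set. The complement of $S$ is the disjoint union of two open sets, the inside and the outside of $E$. They lie on opposite sides of $\Sigma^*$. Let $\nu$ be the outer unit normal.

*Step 2: a vector field.* Let $f:S^N\to[0,1]$ be Lipschitz, and let $E'$ be $E$ or its complement. The graph of $f$ over $E'$, together with the vertical strip $\{f\le s\le1\}$ over $L$, is a filling when suitably oriented. The strip contributes $\int(1-f)\,d\|L\|$ to $\mathbf A_\kappa$. Hence
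$$\int f\,d\|L\|\le\int_{E'}\sqrt{|\nabla f|^2+\kappa^2f^2}.\tag{4.1}$$
Add (4.1) for $1-f$ on $E$ and for $f$ on the complement:
$$\mathbf M(L)\le\int_{S^N}\sqrt{|\nabla f|^2+\kappa^2(f-1_E)^2}.$$
By truncation this holds for all smooth real $f$. It says that in $L^1(S^N;TS^N\oplus\mathbb R)$, the distance from $(0,\kappa1_E)$ to the subspace $\{(\nabla f,\kappa f)\}$ is at least $\mathbf M(L)$.

By Hahn–Banach there is $(X,\varphi)\in L^\infty$ that annihilates this subspace and satisfies $|X|^2+\varphi^2\le1$ and $\kappa\int_E\varphi\ge\mathbf M(L)$. The annihilation says that $\operatorname{div}X=\kappa\varphi$ weakly.

Average $X$ over rotations, against a smooth approximate identity on $SO(N+1)$. This preserves the convex pointwise constraint, and the divergences converge in $L^1$. We obtain a smooth field, again called $X$, with
$$|X|^2+\kappa^{-2}(\operatorname{div}X)^2\le1,\qquad\int_{\Sigma^*}X\cdot\nu\ge\mathbf M(L)-\varepsilon.$$
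Put $\Sigma_\pm=\{\pm X\cdot\nu>0\}\subset\Sigma^*$ and $\mu=(X\cdot\nu)\,\mathcal H^k\llcorner\Sigma_+$. Since $|X|\le1$,
$$\mu(\Sigma_+)\ge\mathbf M(L)-\varepsilon,\qquad\int_{\Sigma_-}|X\cdot\nu|\le\varepsilon.\tag{4.2}$$

*Step 3: the retraction.* Let $\Phi_t$ be the flow of $X$. For $y\in\Sigma_+$, let $t_+(y)\in(0,\infty]$ and $t_-(y)\in[-\infty,0)$ be the first forward and backward times at which the orbit meets $S$. Put
$$O=\{(t,y):y\in\Sigma_+,\ t_-(y)<t<t_+(y)\}.$$
This set is open, because $S$ is closed and $X$ is transverse to $\Sigma_+$.

The map $(t,y)\mapsto\Phi_t(y)$ is injective on $O$. Indeed, positive times give points outside $E$ and negative times give points inside. A coincidence at two different times of the same sign would give an earlier return to $S$. The Jacobian of this map is
$$j=(X\cdot\nu)(y)\,q(t,y),\qquad q(t,y)=\exp\int_0^t\operatorname{div}X(\Phi_\tau y)\,d\tau.$$
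So it is a $C^1$ diffeomorphism onto an open set $U$ with $U\cap S=\Sigma_+$. Define $p(\Phi_ty)=y$.

In these coordinates the volume form is $j\,dt\wedge dy$, and its contraction with $X$ is $j\,dy$. For any $h$ we thus have $a=h|X|/j$ and $b=|\partial_th|/j$. Consequently $h\in C_c^1(O)$ gives a $\kappa$-pair as soon as
$$0\le h\le j,\qquad|\partial_th|\le j\,|\operatorname{div}X|.\tag{4.3}$$

*Step 4: the density becomes small along most orbits.* Let $v_+(y)$ and $v_-(y)$ be the infima of $q(\cdot,y)$ over $(0,t_+)$ and $(t_-,0)$. They are upper semicontinuous and at most 1. We claim that $\int v_\pm\,d\mu\le\varepsilon$. By symmetry we treat $v_+$.

Since $\int\int_0^{t_+}q\,dt\,d\mu\le|S^N|$, we have $v_+=0$ a.e. on $\{t_+=\infty\}$.

The union of the orbits through $S\setminus(\Sigma_+\cup\Sigma_-)$ has volume zero. This holds because $S\setminus\Sigma^*$ is $\mathcal H^k$-null, and because the flow-out of $\Sigma^*$ has Jacobian zero over $\{X\cdot\nu=0\}$. So for a.e. $y$ with $t_+<\infty$, the return point lies in $\Sigma_+\cup\Sigma_-$. It lies in $\Sigma_-$, since the orbit arrives from outside $E$.

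The set of $y$ whose orbit first returns in $\Sigma_-$ is open. On it the return map is an injective local $C^1$ diffeomorphism, and it pulls $|X\cdot\nu|\,d\mathcal H^k$ back to $q(t_+,y)\,d\mu$. Since $v_+(y)\le q(t_+,y)$, the claim follows from (4.2).

*Step 5: the cutoff.* By upper semicontinuity there is a continuous $v>\max(v_+,v_-)$ on $\Sigma_+$ with $\int v\,d\mu\le3\varepsilon$. Each point of $\Sigma_+$ has a neighbourhood $V$, an interval $I=[t_1,t_2]$ with $t_1<0<t_2$, and constants $c<c'$, such that $I\times V\subset O$ and
$$q(t_1,\cdot),\ q(t_2,\cdot)<c<c'<v\quad\text{on }V.$$
Choose a smooth function $\chi$ with $\chi=0$ on $[0,c]$, $0\le\chi'\le1$ and $\chi(1)\ge1-c'$.

Take finitely many such data $(V_l,I_l,\chi_l)$ and nonnegative $\zeta_l\in C_c^1(V_l)$ with $\sum\zeta_l\le X\cdot\nu$ and $\int\sum\zeta_l\ge\mu(\Sigma_+)-\varepsilon$. Set
$$h(t,y)=\sum_l\zeta_l(y)\,\chi_l(q(t,y))\,1_{I_l}(t).$$
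Each summand vanishes near the endpoints of $I_l$, so $h\in C^1_c(O)$. Since $0\le\chi_l(q)\le q$ and $\partial_tq=q\operatorname{div}X$, (4.3) holds. Finally,
$$\int_{\Sigma_+}h\ge\int\sum\zeta_l\,(1-v)\ge\mathbf M(L)-5\varepsilon.\qquad∎$$

For a smooth hypersurface, this proof and Lemma 2.1 identify $\kappa(L)$ with the best constant in the trace inequalities (4.1).

Parts 3 and 4 of Theorem B are now proved.

## 5. Minimal products

Let $L=L_0\dot\times\cdots\dot\times L_n$. Write points of $\prod\mathbb R^{N_i+1}$ as $x_i=r_i\omega_i$ with $|\omega_i|=1$, and put
$$w(r)=\prod r_i^{k_i},\qquad\Theta=\frac{(K+1)^2}{K}=K+2+\frac1K.$$
The truncated cone over $L$ has mass
$$\frac{w(\lambda)}{K+1}\prod\mathbf M(L_i).\tag{5.1}$$

**Proof of Theorem B(1).** By symmetry take $i=0$. Write $L=\lambda_0L_0\times\lambda'L'$, where $L'$ is the minimal product of the other factors and has dimension $k'$. If $n=0$, omit $L'$. Let $R$ be a filling of $L_0$, with $\partial R=L_0\times\{1\}-Z\times\{0\}$. Put $s_\varepsilon=\varepsilon+(1-\varepsilon)s$ and
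$$\Xi(\omega,s,\omega')=s_\varepsilon^{1/(K+1)}(\lambda_0\omega,\lambda'\omega').$$
The boundary of $\Xi_\#(R\times L')$ is $L$ minus the dilate of $\lambda_0Z\times\lambda'L'$ by $\varepsilon^{1/(K+1)}$. Adding the cone over this dilate, which has mass $O(\varepsilon)$, gives a chain with boundary $L$.

The Jacobian of $\Xi$ on $R\times L'$ is
$$\frac{\lambda_0^{k_0}\lambda'^{\,k'}}{K+1}\sqrt{(1-\varepsilon)^2|\xi|^2+\kappa^2s_\varepsilon^2|\eta|^2},\qquad\kappa=\lambda_0(K+1).$$
Use the minimality of $C(L)$ and let $\varepsilon\to0$. This gives $\mathbf A_\kappa(R)\ge\mathbf M(L_0)$. Hence $\sigma(L_0)\le\kappa^2/k_0=\Theta$. ∎

The case $n=0$ says:
$$C(L)\text{ area-minimizing}\ \Longrightarrow\ \kappa(L)\le k+1.\tag{5.2}$$

A *radial function* is a continuous $u\ge0$ on the orthant $\{r_i\ge0\}$ that is $C^1$ in the interior and zero on the boundary.

**Proposition 5.1.** *Let $\kappa_0>0$ and $\kappa_0\ge\kappa(L_0)$. Let $(p_i,h_i)$ be pairs for $L_i$, $i\ge1$. Let $u$ be a radial function with $\kappa_0u\le r_0w$. Suppose that, whenever all $r_i>0$ and all $h_i(\omega_i)>0$,*
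$$\Big(\frac{|\nabla u|^2}{w^2}+\sum_{i\ge1}\frac{u^2}{r_i^2w^2}\,\frac{b_i^2}{a_i^2}\Big)\prod_{i\ge1}a_i^2\le1.\tag{5.3}$$
*Then every chain $T$ with $\partial T=L$ satisfies*
$$\mathbf M(T)\ge u(\lambda)\,\mathbf M(L_0)\prod_{i\ge1}\int_{\Sigma_i}h_i.$$
*The same holds for $L=L_1\dot\times\cdots\dot\times L_n$, with everything carrying the index $0$ deleted.*

*Proof.* Define
$$s(x)=u(r)\prod_{i\ge1}h_i(\omega_i),$$
with $s=0$ where some $r_i=0$. This function is continuous. On $\{s>0\}$ it is $C^1$, and so are the maps
$$P=(p_i(\omega_i))_{i\ge1}\in\prod_{i\ge1}\Sigma_i,\qquad F=(\omega_0,s)\in S^{N_0}\times[0,\infty).$$

For a.e. $\varepsilon>0$, let $T_y$ be the slices of $T\llcorner\{s>\varepsilon\}$ by $P$. Put $s_y=u(\lambda)\prod h_i(y_i)$. For a.e. $y$ with $s_y>\varepsilon$, the boundary of $T_y$ is $\pm\lambda_0L_0\times\{(\lambda_iy_i)_{i\ge1}\}$ plus a chain in $\{s=\varepsilon\}$. By (2.2),
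$$\mathbf A_{\kappa_0}(F_\#T_y)\ge(s_y-\varepsilon)\,\mathbf M(L_0).$$
Let $\Omega=P^*\mathrm{vol}$ and write $F_*(\vec T\llcorner\Omega)=\partial_s\wedge\xi+\eta$. The coarea formula gives
$$\mathbf M(L_0)\int(s_y-\varepsilon)_+\,dy\le\int_{\{s>\varepsilon\}}\sqrt{|\xi|^2+\kappa_0^2s^2|\eta|^2}\;d\|T\|.\tag{5.4}$$

We show that the last integrand is at most 1. Pull back an orthonormal coframe of $S^{N_0}$ by $\omega_0$. This gives orthogonal covectors $\vartheta^l$ of length $1/r_0$. They are orthogonal to $ds$ and to all covectors pulled back by $P$. Up to sign, the components of $\xi$ and of $\kappa_0s\eta$ are the values on the unit vector $\vec T$ of the forms
$$\Omega\wedge ds\wedge\vartheta^I\quad(|I|=k_0),\qquad\kappa_0s\,\Omega\wedge\vartheta^I\quad(|I|=k_0+1).$$
These forms are mutually orthogonal. By Bessel's inequality, it suffices to show that each has norm at most 1.

A form of the second kind has norm $\kappa_0u\prod a_i/(r_0w)\le1$. For the first kind, expand $ds$ by the product rule. The forms $\Omega\wedge du,\ \Omega\wedge dh_1,\dots,\Omega\wedge dh_n$ are mutually orthogonal, since they have different degrees in the variables $r,\omega_1,\dots,\omega_n$. Pulling back an $l$-form by $\omega_i$ multiplies its norm by $r_i^{-l}$. So the squared norm of $\Omega\wedge ds\wedge\vartheta^I$ is exactly the left side of (5.3).

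Now let $\varepsilon\to0$ in (5.4).

If $L_0$ is absent, take $F=s$. Then $F_\#T_y=\pm[\![\varepsilon,s_y]\!]$, and the same argument applies with the single form $\Omega\wedge ds$. ∎

**Corollary 5.2.** *Let $\kappa_i>0$, with $\kappa_0\ge\kappa(L_0)$ and $\kappa_i\ge\kappa^\sharp(L_i)$ for $i\ge1$. Suppose a radial function satisfies $|\nabla u|\le w$, and $\kappa_iu\le r_iw$ for all $i$. Then $\mathbf M(T)\ge u(\lambda)\prod\mathbf M(L_i)$ whenever $\partial T=L$.*

*Proof.* For $\kappa_i$-pairs, the bracket in (5.3) is at most $1+\sum(a_i^{-2}-1)\le\prod a_i^{-2}$. Apply Proposition 5.1 and take the supremum over pairs. ∎

Integrating in $r_i$ from $0$ shows that, for a radial function,
$$|\nabla u|\le w\ \Longrightarrow\ (k_i+1)\,u\le r_iw\ \text{ for all }i.\tag{5.5}$$

## 6. Proofs of Theorems A and B

Put $\delta(z)=z-1-\log z\ge0$.

**Lemma 6.1.** *For $z>0$,*
$$\frac{(z-1)^2}{z}\le\frac98\big(e^{2\delta(z)}-1\big)\qquad\text{and}\qquad\frac{(z-1)^2}{z}\le e\big(e^{\delta(z)}-1\big).$$

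*Proof.* Put $x=z-1$. The first inequality says $\frac98(e^{2x}-z^2)-zx^2\ge0$. Bound $e^{2x}$ below by its Taylor polynomial of degree 5. The expression is then at least
$$\frac{x^2}{40}\big[5(1+2x)^2+2x^2(5+6x)\big].$$
The bracket is clearly nonnegative for $x\ge-5/6$. For $-1\le x\le-5/6$ it is at least $20/9-2>0$.

The second inequality says $e^z\ge ez+(z-1)^2$. The right side is the Hermite interpolant of $e^z$ at the nodes $0,1,1$. The difference is therefore $e^{z'}z(z-1)^2/6\ge0$ for some $z'$. ∎

Define
$$z_i=\frac{r_i^2}{\lambda_i^2|r|^2},\qquad W=\frac{w(r)}{w(\lambda)|r|^K}=\prod z_i^{k_i/2}.$$
We have $\sum k_iz_i=K$ and $\partial_i\log W=k_i/r_i-Kr_i/|r|^2$. It follows that
$$W^{-2}=\exp\sum k_i\delta(z_i),\qquad|r|^2|\nabla\log W|^2=K\sum k_i\frac{(z_i-1)^2}{z_i}.\tag{6.1}$$
In particular $W\le1$. For $\gamma\ge2$ consider the radial function
$$u=\frac{w(\lambda)}{K+1}\,|r|^{K+1}\,W^{\gamma+1},\qquad u(\lambda)=\frac{w(\lambda)}{K+1}.\tag{6.2}$$
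Set
$$H_i=e^{\gamma k_i\delta(z_i)},\qquad Q_i=\frac{(\gamma+1)^2}{\Theta}\,k_i\frac{(z_i-1)^2}{z_i}.$$
Since $\nabla W\perp r$, (6.1) gives
$$\frac{|\nabla u|^2}{w^2}=\frac{1+\sum Q_j}{\prod H_j},\qquad\frac{u^2}{r_i^2w^2}=\frac1{\Theta k_iz_i\prod H_j}.\tag{6.3}$$

By Bernoulli's inequality and Lemma 6.1,
$$H_i-1\ge\tfrac{\gamma k_i}{2}\big(e^{2\delta(z_i)}-1\big)\ge\tfrac49\gamma k_i(z_i-1)^2/z_i.$$
Hence
$$1+Q_i\le H_i\qquad\text{if }9(\gamma+1)^2\le4\gamma\Theta.\tag{6.4}$$
The function $ze^{\gamma\delta(z)}$ has its minimum at $z=1-1/\gamma$. Hence
$$z_iH_i\ge1/c_\gamma,\qquad c_\gamma=e\,(1-1/\gamma)^{\gamma-1}.\tag{6.5}$$

**Proof of Theorem B(2).** Take $\gamma=(K-1)/3\ge3$. For $K\ge10$,
$$\frac{9(\gamma+1)^2}{4\gamma}=\frac34\Big(K+5+\frac9{K-1}\Big)\le\frac34(K+6)\le K+2<\Theta.$$
So (6.3), (6.4) and (2.1) give $|\nabla u|\le w$.

The quantity $\gamma\log c_\gamma=\sum_{j\ge1}\gamma^{1-j}/(j(j+1))$ decreases in $\gamma$. At $\gamma=3$ it equals $3\log(4e/9)=0.567\ldots<4/7$. Thus
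$$\log c_\gamma\le\frac{12}{7(K-1)}\le\frac4{2K+1}\le2\log\Big(1+\frac1K\Big),$$
that is, $c_\gamma\le\Theta/K$. By (6.3) and (6.5), $\sqrt{k_iK}\,u\le r_iw$ for all $i$.

Apply Corollary 5.2 with $\kappa_i=\sqrt{k_iK}$, and compare with (5.1). If $C(L_0)$ is assumed minimizing instead, take $\kappa_0=k_0+1$. This is allowed by (5.2) and (5.5). ∎

**Proof of Theorem A.** By Theorem B(3) and B(4), the number
$$K_0=\max\{10,\sigma(L_0),\sigma^\sharp(L_1),\dots,\sigma^\sharp(L_m)\}$$
is finite. Theorem B(2) applies to every product in question of dimension at least $K_0$. If $L_0$ is absent, any factor can take its role, since $\sigma\le\sigma^\sharp$. ∎

**Proof of the Corollary.** By Theorem B, (a) implies (b), and it implies (d) for hypersurfaces. Each of (b) and (d) trivially implies (c). Suppose (c) holds for a product $L'$. By Theorem B(2) and B(4), $C(L'\dot\times S^d)$ is minimizing for large $d$. Since $L$ is one of its factors, Theorem B(1) gives (a). ∎

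## 7. Proof of Theorem C

By (5.2), Proposition 4.1 and (2.4), we have $\kappa(L_0)\le k_0+1$ and $\kappa^\sharp(L_i)\le k_i+1$ for $i\ge1$.

Let $u_*(r)$ be the infimum of the weighted length $\int_cw$ over Lipschitz paths $c$ in the closed orthant from its boundary to $r$. We claim that
$$C(L)\text{ is area-minimizing}\iff u_*(\lambda)\ge w(\lambda)/(K+1).\tag{7.1}$$

For the forward direction, let $c:[0,1]\to[0,\infty)^{n+1}$ be such a path ending at $\lambda$. Push $[\![0,1]\!]\times L_0\times\dots\times L_n$ forward by $(t,\omega)\mapsto(c_i(t)\omega_i)_i$. The boundary term at $t=0$ vanishes, because a factor of positive dimension is collapsed to a point. We get a chain with boundary $L$ and mass at most $\prod\mathbf M(L_i)\int_cw$. Compare with (5.1).

For the converse, note that $u_*$ is locally Lipschitz, vanishes on the boundary, and satisfies $|\nabla u_*|\le w$ a.e. Let $\psi$ be a smooth probability density supported in $(1-\varepsilon,1)^{n+1}$, and set
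$$u(r)=\int u_*(t_0r_0,\dots,t_nr_n)\,\psi(t)\,dt.$$
This is a radial function. Since $w$ is nondecreasing in each variable, $|\nabla u|\le w$. By (5.5), Corollary 5.2 applies with $\kappa_i=k_i+1$. As $\varepsilon\to0$ we have $u(\lambda)\to u_*(\lambda)$. This proves (7.1).

The right side of (7.1) depends only on $k_0,\dots,k_n$, and (7.1) applies in particular to $L_i=S^{k_i}$. So $C(L)$ is minimizing exactly when $C(S^{k_0}\dot\times\cdots\dot\times S^{k_n})$ is. By Lawlor's classification ([L1, Theorem 5.1.1]; see also [JCX, §§1, 4]), for two or more spheres this happens exactly when $K\ge7$, or $K=6$ and no factor is a circle. ∎

## 8. Proof of Theorem D

We use Münzner's structure theory [CR, Chapter 3]. An isoparametric family has $g\in\{1,2,3,4,6\}$ principal curvatures with alternating multiplicities $m_1,m_2$. These are equal to a common value $\mu$ when $g=1,3,6$. The hypersurfaces have dimension $g(m_1+m_2)/2$. They are the tubes of radius $\theta\in(0,\pi/g)$ about either focal submanifold. With suitable labelling, their volume density is proportional to
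$$\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2).$$
The minimal hypersurface is the one of largest volume. Every unit shape operator of the focal submanifold $\theta=0$ has eigenvalues $\cot(j\pi/g)$, $1\le j<g$, with multiplicities $m_2,m_1,m_2,\dots$.

Let $K\ge22$, so that $\Theta\ge529/22>24$. We apply Proposition 5.1 without $L_0$, with $u$ from (6.2) and $\gamma=6$. Then (6.4) holds. By (6.3), (2.1) and (5.1), it suffices to give each factor a pair with $h=1$ on that factor and
$$1+Q+\frac{b^2}{\Theta kz\,a^2}\le\frac H{a^2}\qquad\text{for all }z>0,\text{ wherever }h>0.\tag{8.1}$$
We have dropped the index $i$.

For a hypersurface, let $U$ be the complement of both focal submanifolds. For a focal submanifold, let $U$ be the complement of the other one. Let $p$ be the normal projection. Formula (2.3) holds with $J$ a function of the normal distance alone, signed in the case of a hypersurface. Moreover $J\to0$ at $\partial U$.

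### All factors except hypersurfaces with $g=6$

Take $h=J^2$, so that $a=J$ and $b=2|J'|$. We claim
$$b^2\le8e\,k\,(1-a^2).\tag{8.2}$$

For a hypersurface with $g\le4$, $J$ is the function $W$ of §6 for the weights $(m_1,m_2)$, evaluated at $r=(\sin(g\theta/2),\cos(g\theta/2))$. Here $\theta$ is the tube radius. By (6.1), the second inequality of Lemma 6.1, and (2.1),
$$4J'^2\le g^2e\,(m_1+m_2)(1-J^2)=2eg\,k\,(1-J^2).$$
This gives (8.2).

For a focal submanifold,
$$J=\cos^k\theta\ \ (g=2),\qquad J=\cos^{m_1}\theta\,\cos^{m_2}2\theta\ \ (g=4),\qquad J=\Big(\frac{\sin g\theta}{g\sin\theta}\Big)^\mu\ \ (g=3,6).$$
In each case $J=\prod f_l$ with $0<f_l\le1$ and $f_l^2+f_l'^2/d_l^2\le1$. We take $d_l=1$ for $\cos\theta$ and $d_l=2$ for $\cos2\theta$. We take $d_l=g-1$ for $\sin g\theta/(g\sin\theta)$, which is the average of the functions $\cos((g-1-2j)\theta)$, $0\le j<g$. By Cauchy–Schwarz and (2.1),
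$$(J'/J)^2\le\Big(\sum d_l^2\Big)\sum(f_l^{-2}-1)\le\Big(\sum d_l^2\Big)(J^{-2}-1).$$
The sum $\sum d_l^2$ equals $k$, $m_1+4m_2\le2k$, and $(g-1)k$ in the three cases. Hence $b^2\le20k(1-a^2)$, which gives (8.2).

Now $8e\,c_6=8e^2(5/6)^5<23.8<\Theta$. By (6.4), (6.5) and (8.2), the left side of (8.1) is at most $H+H(a^{-2}-1)=H/a^2$.

### Hypersurfaces with $g=6$

Here $k=6\mu$ and $J=\cos^\mu6\theta$, with $\theta$ the signed distance from the hypersurface. Take $h=J^{1+\beta}$ with $\beta=16/15$, and put $y=\mu\tan^26\theta$. Then
$$a^{-2}\ge(1+y)^\beta,\qquad\frac{b^2}{\Theta ka^2}=\frac{6(1+\beta)^2}{\Theta}\,y\le\beta Dy,$$
where
$$D=\frac{961}{40}\cdot\frac{22}{529}=1-\frac9{10580}<e^{-0.00085}.$$
It suffices to prove
$$1+Q+\beta Dy/z\le H(1+y)^\beta\qquad(y\ge0).\tag{8.3}$$
If $zH\ge D$, this follows from (6.4) and Bernoulli's inequality.

Otherwise $\ell=\log(D/(zH))$ is positive, and so is $x=1-z$. Since $H\ge e^{36\delta(z)}$, we have
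$$\log(zH)\ge-36x-35\log(1-x)\ge-x+17.5x^2.$$
Hence
$$0<\ell\le x-17.5x^2-0.00085.\tag{8.4}$$
In particular $x<2/35$, $\ell\le1/70$, and $H<1/z<35/33$.

Minimizing over $y$ gives $(1+y)^\beta-\beta e^\ell y\ge1-\chi(\ell)$, where
$$\chi(\ell)=\frac{e^{16\ell}-16e^\ell+15}{15}=\sum_{j\ge2}\frac{16^j-16}{15\,j!}\,\ell^j\le8\ell^2+\frac{(16\ell)^3}{90(1-4\ell)}\le8.7\,\ell^2.$$
So $H\chi(\ell)\le9.3\,\ell^2$. Since $D/z=He^\ell$, (8.3) follows once we show $H-1-Q\ge9.3\,\ell^2$.

Using $\delta(z)\ge x^2/2$, $\Theta>24$ and $k\ge6$, we get
$$H-1-Q\ge kx^2\Big(3-\frac{49}{24(1-x)}\Big)\ge x^2\Big(18-\frac{49}{4(1-x)}\Big).$$

* If $x\le1/50$, the right side is at least $5.5x^2$. By AM–GM, $17.5x^2+0.00085\ge0.24x$. So (8.4) gives $\ell\le0.76x$, and $9.3\,\ell^2\le5.4x^2$.
* If $1/50\le x<2/35$, the right side is at least $5x^2$. Here (8.4) gives $\ell\le0.65x$, and $9.3\,\ell^2\le4x^2$.

This proves (8.1) for every factor. So the cone is area-minimizing whenever its dimension $K+1$ is at least 23.

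### Sharpness

Let $M^6\subset S^7$ be the minimal isoparametric hypersurface with $g=6$ and $\mu=1$. It has $|A|^2=30$. Consider the 22-dimensional cone $C(M\dot\times S^{15})$.

The unit normal $\nu$ of $M$ induces a parallel unit normal field $(\nu,0)$ on this cone. Its shape operator has squared norm $30\cdot\frac{21}6|x|^{-2}=105|x|^{-2}$. As in Simons [Si, §6], the second variation along $f(|x|)(\nu,0)$ is a positive multiple of
$$\int_0^\infty\big(f'^2-105\,r^{-2}f^2\big)\,r^{21}\,dr.$$
The sharp Hardy constant in dimension 22 is $(22-2)^2/4=100<105$. So this integral is negative for some $f\in C_c^\infty(0,\infty)$. The cone is unstable, and therefore not area-minimizing. ∎
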